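\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}

\title{Growth of Sobolev norms on the circle without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Montalto's $t^\varepsilon$ bound on the Sobolev norms
of solutions of $i\pa_tu=(V(t,x)|D|^M+W(t))u$ on the circle, where $M>1$ and $W$
has order less than $M$. The equation is never conjugated. We switch the
Hamiltonian on in an auxiliary time and solve a linear equation for symbols. One
commutator identity shows that the solution is an almost conserved frequency
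cutoff, and the theorem follows from the $L^2$ energy estimate.
\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\Z$ and $D=-i\pa_x$. We write $\|\cdot\|$ for the norm of
$L^2(\T)$ and for the operator norm on it. Let $S^\mu$ be the space of smooth
functions $f(t,x,\xi)$ on $\R\times\T\times\R$ such that
$|\pa_t^\alpha\pa_x^\beta\pa_\xi^\gamma f|\le
C_{\alpha\beta\gamma}(1+|\xi|)^{\mu-\gamma}$ for all $\alpha,\beta,\gamma$.
Put $\Op(f)e^{ijx}=f(t,x,j)e^{ijx}$ for $j\in\Z$.

\begin{theorem}\label{main}
Let $M>1$, $d>0$ and $w\in S^{M-d}$. Let $V(t,x)$ be real, smooth and bounded
with all its derivatives, with $\inf V>0$. Suppose that
\[
P(t)=V(t,x)|D|^M+\Op(w)
\]
is symmetric on $C^\infty(\T)$ for every $t$. Then for all $s>0$, $t_0\in\R$ and
$u_0\in H^s(\T)$, the problem
\begin{equation}\label{eq}
\pa_tu+iP(t)u=0,\qquad u(t_0)=u_0
\end{equation}
has a unique solution $u\in C(\R,H^s)$. For every $\varepsilon>0$ and all
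$t\in\R$,
\begin{equation}\label{growth}
\|u(t)\|_{H^s}\le C_{s,\varepsilon}
\bigl(\|u_0\|_{H^s}+(1+|t-t_0|)^\varepsilon\|u_0\|\bigr).
\end{equation}
\end{theorem}

Since $\|u_0\|\le C\|u_0\|_{H^s}$, this gives the main theorem of Montalto
\cite{M}, under the same hypotheses.

\paragraph{Previous results.}
Bounds of order $t^\varepsilon$ for bounded perturbations are due to Nenciu
\cite{N}, Bourgain \cite{B} and Delort \cite{D}. Maspero and Robert \cite{MR}
allowed unbounded perturbations of small order. Bambusi, Gr\'ebert, Maspero and
Robert \cite{BGMR} allowed every order below that of the unperturbed operator.
The later works \cite{BLM,BL} treat more general geometries by normal forms,
again for perturbations of lower order.

In Theorem~\ref{main} the perturbation has maximal order. Montalto's proof first
conjugates the equation by a transport flow, to make the leading coefficient
independent of $x$. It then conjugates by a succession of pseudodifferential
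flows, until only a real Fourier multiplier and a smoothing remainder are left.
This requires Sobolev bounds for the flows and their time derivatives, Egorov
theorems, and the calculus of adjoints. Interpolation completes the proof.

The shortest route I know from the literature keeps Montalto's first step,
reparametrizes time, and quotes \cite{BGMR}. The proof in \cite{BGMR} is again an
iteration of unitary conjugations, and it relies on an Egorov property and on
\cite{MR}.

\paragraph{What is new.}
The contribution of this note is the proof. It uses no conjugation, no Egorov
theorem, no calculus of adjoints and no spectral gaps. The leading coefficient
and the lower order terms are treated together.

We look for a cutoff $A(t)$ to frequencies $\gtrsim N$ for which
$\pa_tA+i[P,A]$ is $O(N^{-m})$, with $m$ arbitrary. If one solves this equation
order by order, one must integrate certain averages in $t$, and there is no
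evident reason for the integrals to stay bounded. The normal form is a way of
avoiding these integrals.

Instead, we deform $|D|^M$ into $P(t)$ during an auxiliary time $\tau\in[0,1]$,
and add a small multiple of $\pa_\tau$ to the equation. The averages are then
integrated in $\tau$, so all bounds are automatically uniform in $t$
(Lemma~\ref{linear}). The same lemma and the Jacobi identity show that the added
term is negligible at $\tau=1$.

\paragraph{Credit.}
Adiabatic switching and adiabatic invariance to all orders are classical ideas;
see Lenard \cite{L}, Kruskal \cite{Kr} and the review \cite{SC}.
Lemma~\ref{linear} is a form of one-phase averaging. Almost invariant spectral
projections were used to bound growth in \cite{N,MR}. The variable $p$ below is
the classical action, and the weight $\rho$ is the Jacobian of the change of
variable used in \cite{M}.

\paragraph{Standard facts.}
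We use only the following two textbook results.

\medskip\noindent
\textbf{(F1) Symbolic calculus} \cite[Chapter 4]{RT}. If $f\in S^\mu$, then
$\Op(f):H^{r+\mu}\to H^r$ is bounded for all $r\in\R$. If also $g\in S^\nu$, and
$n\ge\mu+\nu$ is a nonnegative integer, then
\[
\Op(f)\Op(g)-\Op\Bigl(\sum_{j=0}^n\frac{(-i)^j}{j!}\,\pa_\xi^jf\,\pa_x^jg\Bigr)
\]
is bounded on $L^2$. The bounds are uniform in $t$ and on bounded sets of
symbols.

\medskip\noindent
\textbf{(F2) Kato's existence theorem} \cite{K},
\cite[Chapter 5, Theorem 4.8]{P}. Let $P(t)$ be self-adjoint operators on $L^2$
with a common domain $Y$, equipped with a graph norm. Suppose that
$t\mapsto P(t)y$ is $C^1$ for each $y\in Y$. Then, for every $t_0\in\R$ and
$u_0\in Y$, problem \eqref{eq} has a solution in $C(\R,Y)\cap C^1(\R,L^2)$.

\section{An almost conserved cutoff}

Fix an integer $n\ge2$. Let $h\in(0,1]$, which will be the inverse of the cutoff
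frequency, and set
\[
\eta=h^\delta,\qquad \delta=\tfrac12\min\{1,d,M-1\}.
\]
Thus $h$, $h^d$ and $h^{M-1}$ are all at most $\eta^2$.

In this section, functions are smooth complex functions of
$(\tau,t,x,\xi)\in[0,1]\times\R\times\T\times(\R\setminus\{0\})$, and they may
depend on $h$. We write $f=O(\eta^j)$ if $\eta^{-j}f$ and each of its derivatives
are bounded, uniformly in $h,\tau,t,x$ and for $\xi$ in compact subsets of
$\R\setminus\{0\}$.

The symbol of $P$, rescaled to frequency $1/h$, is
\[
q=V|\xi|^M+h^Mw(t,x,\xi/h)=V|\xi|^M+O(\eta^2).
\]
Commutators correspond to the bracket
\[
\{f,g\}_h=\sum_{j=1}^n\frac{(-ih)^{j-1}}{j!}
\bigl(\pa_\xi^jf\,\pa_x^jg-\pa_\xi^jg\,\pa_x^jf\bigr),
\]
whose first term is the Poisson bracket $\{f,g\}=f_\xi g_x-g_\xi f_x$. It is the
truncation modulo $h^n$ of $i/h$ times the commutator for the associative formal
product $\sum_{j\ge0}\frac{(-ih)^j}{j!}\pa_\xi^jf\,\pa_x^jg$. Hence, on
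functions that are $O(1)$, it satisfies the Jacobi identity up to an error
$O(h^n)$, and so up to $O(\eta^n)$.

\begin{proposition}\label{cutoff}
There are a constant $\Lambda>1$, depending only on $V$ and $M$, and a function
$a(t,x,\xi)=O(1)$, such that $a=0$ for $|\xi|\le1$, $a=1$ for $|\xi|\ge\Lambda$,
and
\[
h^{M-1}\pa_ta+\{q,a\}_h=O(\eta^{n-1}).
\]
\end{proposition}

\paragraph{Switching.}
Choose a smooth $\theta:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac13]$ and to $1$
on $[\frac23,1]$. Put
\[
k=(1-\theta(\tau))|\xi|^M+\theta(\tau)q,\qquad
L=\eta\,\pa_\tau+h^{M-1}\pa_t+\{k,\cdot\}_h .
\]
Then $k=v|\xi|^M+O(\eta^2)$, where $v=1-\theta+\theta V$ has a positive lower
bound. Therefore
\begin{equation}\label{split}
L=X+\eta\,\pa_\tau+\eta^2R,\qquad X=\{v|\xi|^M,\cdot\},
\end{equation}
where $R$ is a differential operator with $O(1)$ coefficients. The derivative in
$t$ is part of $R$; this is where $M>1$ is used.

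\paragraph{Averaging.}
Let $\rho=(\lambda/v)^{1/M}$, with $\lambda(\tau,t)>0$ chosen so that
$\int_\T\rho\,dx=2\pi$, and let $p=\xi/\rho$. The functions $\rho^{\pm1}$ and
$\lambda^{\pm1}$ are bounded with all derivatives, so using $p$ in place of $\xi$
as a coordinate does not change the meaning of $O(\eta^j)$.

Since $v|\xi|^M=\lambda|p|^M$, we have $Xp=0$ and $Xx=\omega/\rho$, where
$\omega=M\lambda|p|^{M-2}p$. Thus $X=(\omega/\rho)\pa_x$ in the coordinates
$(\tau,t,x,p)$. Define the average
\[
\av f(\tau,t,p)=\frac1{2\pi}\int_\T f(\tau,t,x,\rho p)\,\rho\,dx ,
\]
which we also regard as a function of $(\tau,t,x,\xi)$ through $p=\xi/\rho$. Then
\[
X\av f=0,\qquad \av{Xf}=0.
\]
If $\av f=0$, the equation $Xg=f$ has a unique solution $g=X^{-1}f$ with
$\av g=0$. It is a primitive in $x$ of $\rho f/\omega$ at fixed $p$. Both
$\av\cdot$ and $X^{-1}$ preserve $O(\eta^j)$.

The derivative $\pa_\tau$ is always taken at fixed $(t,x,\xi)$. If $g$ depends
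only on $(\tau,t,p)$, write $\dot g$ for its derivative in $\tau$ at fixed
$(t,p)$. Then $\pa_\tau g=\dot g-pg_p\,\rho_\tau/\rho$. Since
$\int_\T\rho_\tau\,dx=0$,
\begin{equation}\label{action}
\av{\pa_\tau g}=\dot g\qquad\text{for } g=g(\tau,t,p).
\end{equation}
Finally, fix $\kappa\ge1$ with $\kappa^{-1}\le\rho\le\kappa$, and let
$\Sigma=\{\kappa\le|p|\le2\kappa\}$.

\begin{lemma}\label{linear}
\textup{(i)} Let $\tau_0\in\{0,1\}$, and let $f=O(1)$ vanish for
$|\tau-\tau_0|<\frac13$. There is $b=O(1)$, also vanishing there, with
$Lb=\eta f+O(\eta^n)$. If $f$ is supported in $\Sigma$, so is $b$.

\textup{(ii)} If $c=O(1)$, $Lc=O(\eta^n)$, and $\av c=0$ at $\tau=0$, then
$c=O(\eta^{n-1})$.
\end{lemma}

\begin{proof}
(i) Let $g(\tau,t,p)=\int_{\tau_0}^\tau\av f(\tau',t,p)\,d\tau'$. By
\eqref{action}, $f-\pa_\tau g$ has average zero, so we may put
\[
b_0=g+\eta X^{-1}(f-\pa_\tau g).
\]
By \eqref{split}, $Lb_0=\eta f-\eta^2f_1$, where
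$f_1=-\pa_\tau X^{-1}(f-\pa_\tau g)-Rb_0$. Both $b_0$ and $f_1$ are $O(1)$ and
inherit the stated vanishing and support properties of $f$. Repeat the step with
$f_1$ in place of $f$ to obtain $b_1$ and $f_2$, and so on. Then
$b=\sum_{j<n}\eta^jb_j$ satisfies $Lb=\eta f-\eta^{n+1}f_n$.

(ii) Suppose that $c=O(\eta^j)$ with $0\le j\le n-2$. By \eqref{split},
\begin{equation}\label{step}
Xc+\eta\,\pa_\tau c=O(\eta^{j+2}).
\end{equation}
In particular $Xc=O(\eta^{j+1})$. With $g=\av c$, this gives
$c-g=X^{-1}Xc=O(\eta^{j+1})$. Averaging \eqref{step} gives
$\av{\pa_\tau c}=O(\eta^{j+1})$, and hence
$\dot g=\av{\pa_\tau g}=O(\eta^{j+1})$. Since $g=0$ at $\tau=0$, we get
$g=O(\eta^{j+1})$, and so $c=O(\eta^{j+1})$. Induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cutoff}]
Let $\phi$ be smooth, with $\phi(p)=0$ for $|p|\le\kappa$ and $\phi(p)=1$ for
$|p|\ge2\kappa$. Since $X\phi(p)=0$, the function $f=\eta^{-1}L\phi(p)$ is
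$O(1)$. It is supported in $\Sigma$, because $L$ is a differential operator that
kills constants. It vanishes for $\tau<\frac13$, where $k=|\xi|^M$ and $p=\xi$.
Subtract from $\phi(p)$ the function given by Lemma~\ref{linear}(i) with
$\tau_0=0$. We obtain $a=O(1)$ such that
\[
La=O(\eta^n),\qquad a=\phi(\xi)\ \text{ for }\tau<\tfrac13,\qquad
a=\phi(p)\ \text{ outside }\Sigma .
\]
In particular, $a=0$ for $|\xi|\le1$ and $a=1$ for $|\xi|\ge\Lambda:=2\kappa^2$.
At $\tau=1$ we have $k=q$. So $a|_{\tau=1}$ is the required function, provided
that $\eta\,\pa_\tau a=O(\eta^{n-1})$ at $\tau=1$.

To prove this, apply Lemma~\ref{linear}(i) from the other end, with $\tau_0=1$
and $f=\pa_\tau k$. It gives $b=O(1)$ with $Lb=\eta\,\pa_\tau k+O(\eta^n)$ and
$b=0$ for $\tau>\frac23$. Set
\[
c=\eta\,\pa_\tau a+\{b,a\}_h .
\]
Differentiating $La=O(\eta^n)$ in $\tau$ gives the first line below, and the
Jacobi identity gives the second:
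\begin{align*}
L(\eta\,\pa_\tau a)&=-\eta\{\pa_\tau k,a\}_h+O(\eta^n),\\
L\{b,a\}_h&=\{Lb,a\}_h+\{b,La\}_h+O(\eta^n)=\eta\{\pa_\tau k,a\}_h+O(\eta^n).
\end{align*}
Hence $Lc=O(\eta^n)$. At $\tau=0$ we have $\rho=1$, and $c=\{b,\phi(\xi)\}_h$ is
the $x$-derivative of a periodic function. So $\av c=0$ there, and
Lemma~\ref{linear}(ii) yields $c=O(\eta^{n-1})$. At $\tau=1$ we have $b=0$, so
$\eta\,\pa_\tau a=c=O(\eta^{n-1})$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\paragraph{Step 1: solutions in $L^2$.}
If $y$ and $P(t)y$ lie in $L^2$, then repeated use of
$|D|^My=V^{-1}(P(t)y-\Op(w)y)$ gives $y\in H^M$. So the symmetric operator $P(t)$
is self-adjoint with domain $H^M$, and (F2) applies with $Y=H^M$. The resulting
solutions conserve the $L^2$ norm. By density, \eqref{eq} has a solution
$u\in C(\R,L^2)$ with $\|u(t)\|=\|u_0\|$ for every $u_0\in L^2$.

Any solution in $C(\R,L^2)$ lies in $C^1(\R,H^{-M})$, so its inner product with
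each solution given by (F2) is constant. The latter solutions take arbitrary
values in $H^M$ at any given time. This proves uniqueness.

\paragraph{Step 2: the high-frequency tail.}
Fix $m>s$ with $s/m\le\varepsilon$. Choose an integer $n\ge M+m$ with
$\delta(n-1)\ge M-1+m$. For $N\ge1$, let $h=1/N$ and take $a$ from
Proposition~\ref{cutoff}, extended by $0$ to $\xi=0$. Write $\Op_h(f)$ for the
operator with symbol $f(t,x,h\xi)$, and put $A(t)=\Op_h(a)$. The constants below
do not depend on $N$, $t$, $t_0$ or $u_0$.

The symbols $a(t,x,h\xi)$ are bounded in $S^0$ and vanish for $|\xi|\le N$. Hence
$\|A\|\le C$, and the symbols $N^ma(t,x,h\xi)$ are bounded in $S^m$. The operator
$P$ has a symbol in $S^M$, independent of $h$, that equals $h^{-M}q(t,x,h\xi)$
for $|\xi|\ge1$. Applying (F1) to both products of $P$ and $N^mA$ gives
\[
\pa_tA+i[P,A]=h^{1-M}\Op_h\bigl(h^{M-1}\pa_ta+\{q,a\}_h\bigr)+E,
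\qquad \|E\|\le CN^{-m}.
\]
The function in parentheses is $O(\eta^{n-1})$ and is supported in
$1\le|\xi|\le\Lambda$. By (F1), the first term therefore has norm at most
$Ch^{1-M}\eta^{n-1}\le CN^{-m}$.

Now $(\pa_t+iP)(Au)=(\pa_tA+i[P,A])u$. Put $T=1+|t-t_0|$. The $L^2$ energy
estimate gives
\begin{equation}\label{energy}
\|A(t)u(t)\|\le\|A(t_0)u_0\|+CTN^{-m}\|u_0\|,
\end{equation}
first for $u_0\in H^M$ and then, by density, for $u_0\in L^2$.

Let $\Pi_N$ be the projection onto the frequencies $|j|\ge N$, and let
$K=\Lambda+1$. Then $A=A\Pi_N$. Expanding $1-a$ in a Fourier series in $x$, we
have
\[
1-A=\sum_{\ell\in\Z}e^{i\ell x}\beta_\ell(t,D/N),\qquad
|\beta_\ell|\le C(1+|\ell|)^{-m-1},\qquad
\beta_\ell(t,\xi)=0\ \text{ for }|\xi|\ge\Lambda .
\]
Only the terms with $|\ell|\ge N$ contribute to $\Pi_{KN}(1-A)$, so this operator
has norm at most $CN^{-m}$. With \eqref{energy}, we obtain
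\begin{equation}\label{tail}
\|\Pi_{KN}u(t)\|\le C\|\Pi_Nu_0\|+CTN^{-m}\|u_0\|\qquad(N\ge1).
\end{equation}

\paragraph{Step 3: summation.}
By Plancherel and Tonelli, every $y\in L^2$ satisfies
\[
\bigl\||D|^sy\bigr\|^2=2s\int_0^\infty N^{2s-1}\|\Pi_Ny\|^2\,dN .
\]
Let $N_0=T^{1/m}$. Use $\|\Pi_{KN}u(t)\|\le\|u_0\|$ for $N\le N_0$, and
\eqref{tail} for $N>N_0$. Since $m>s$,
\[
K^{-2s}\bigl\||D|^su(t)\bigr\|^2
\le N_0^{2s}\|u_0\|^2+C\bigl\||D|^su_0\bigr\|^2+CT^2N_0^{2s-2m}\|u_0\|^2 .
\]
As $T^2N_0^{2s-2m}=N_0^{2s}\le T^{2\varepsilon}$, this proves \eqref{growth}.

It remains to check continuity in $H^s$. If $u_0$ is smooth, then $u$ is
continuous in $L^2$ and, by \eqref{growth}, locally bounded in $H^{s+1}$. Hence
it is continuous in $H^s$. For general $u_0\in H^s$, \eqref{growth} shows that
$u$ is a locally uniform limit in $H^s$ of such solutions. \qed

\end{document}
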